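\documentclass{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BO}{{\mathcal{O}}}
\newcommand{\BD}{{\mathcal{D}}}
\newcommand{\BS}{{\mathcal{S}_p}}
\newcommand{\BSs}{{\mathcal{S}_p^{\sharp}}}
\newcommand{\Si}{{\Sigma}}
\newcommand{\bb}{{\mathfrak{b}}}
\newcommand{\bg}{{\mathfrak{g}}}

\begin{document}
\title{A short proof of the basis theorem in integral TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Gilmer and Masbaum which describes bases of the integral lattices in the $SO(3)$-TQFT at an odd prime. It rests on one divisibility lemma, proved by a sign computation with the Kauffman relation at $A=-1$.
\end{abstract}

\maketitle
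\tableofcontents

\section{Introduction}

Fix a prime $p=2d+1\geq 5$ and a primitive $p$-th root of unity $\zeta$, and put
\[
\BO=\begin{cases}\BZ[\zeta] &\text{if $p\equiv -1 \pmod 4$,}\\
\BZ[\zeta,i] &\text{if $p\equiv 1 \pmod 4$.}\end{cases}
\]
The $SO(3)$-TQFT of \cite{BHMV} assigns a free $\BO[\frac1p]$-module $V_p(\Si)$ to every closed surface $\Si$ with colored banded points. The vectors which come from $3$-manifolds without closed components span an $\BO$-lattice $\BS(\Si)$, introduced by Gilmer \cite{G}. It is stable under the extended mapping class group and carries an $\BO$-valued hermitian form.

Bases of $\BS(\Si)$ in genus one and two were found in \cite{GMW}. Gilmer and Masbaum \cite{GM1} then gave bases for all surfaces, indexed by colorings of a lollipop tree, together with bases of the dual lattice $\BSs(\Si)$ for connected $\Si$. Our aim is a simpler proof of these results in their full generality. The genus, the colored points and the lollipop tree are arbitrary, and $\Si$ may be disconnected.

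The proof in \cite{GM1} has three separate parts. The $3$-ball lemma, which gives generators for a skein module of the ball, produces elements of $\BS(\Si)$. The lollipop lemma, an induction on crossing changes in $S^3$, produces elements of $\BSs(\Si)$. An index count then shows that nothing is missing. The shortest variant known to us is sketched in \cite[Remark 3.5]{GM2}. It keeps both lemmas, and replaces the count by a basis which is orthogonal for the Hopf pairing and whose norms are computed by recoupling theory.

Here we need only one lemma, the necklace lemma of Section~\ref{neck.sec}. It extracts one factor of $h=1-\zeta$ at a time. Each step may therefore be carried out modulo $h$, where crossings are invisible and only signs remain. The lemma holds in any connected $3$-manifold, and this makes a second lemma unnecessary: the divisibility needed for $\BSs(\Si)$ follows by applying it to the connected sum of a closed manifold with itself. Finally, no index and no Hopf norm has to be computed. We move any given coefficient to the position where all loops have the largest allowed color, and read it off there. The same steps treat disconnected surfaces, without the case distinctions $n=2$, $n>2$ and $p=5$ of \cite[Section 12]{GM1}.

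Several ideas are borrowed. The bases, the plan of treating $\BS$ and $\BSs$ together, the splitting of an idempotent into copies of $f_2$, the substitution in Lemma~\ref{one}, and the grafting of trunks in Section~\ref{disc.sec} all come from \cite{GM1}. The reconnections in Section~\ref{neck.sec} are skein versions of classical identities for Jacobians of binary forms \cite{GY}. A sign argument close to ours appears in Tsuji's computation of a skein algebra modulo the square of its augmentation ideal \cite[Section 3]{T2}. Section~\ref{top.sec} is modelled on Euler's description of the dual of a monogenic order \cite[III, \S 6]{Se}. No result of \cite{GM1} or \cite{GM2} is used in the proofs.

\medskip
{\em Notations and Conventions.} We write $x\sim y$ if $x$ and $y$ differ by a unit of $\BO$. The skein variable is $A=-\zeta^{d+1}$, so $A^2=\zeta$ and $A\equiv-1\pmod h$. We have $\bar h\sim h$ and $p\sim h^{p-1}$, and $(h)$ is a product of distinct prime ideals of $\BO$. The quantum integers $[n]=(\zeta^n-\zeta^{-n})/(\zeta-\zeta^{-1})$ are units for $0<n<p$. The inverse of the invariant of $S^3$ is denoted by $\BD$, and $\BD\sim h^{d-1}$. These facts can be found in \cite[Section 4]{GMW}. Manifolds are compact and oriented. We suppress the extra structure which resolves the framing anomaly, since it affects our formulas only by units.

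\section{Skein theory and the lattice $\BS(\Si)$}

We use Kauffman bracket skein modules over $\BO[\frac1h]$. Colors are integers from $0$ to $p-2$, and on each component of a surface the colors of the banded points have even sum. An edge colored $n$ stands for $n$ parallel strands passing through the Jones--Wenzl idempotent $f_n$, which we call a {\em box}. The coefficients of $f_n$ lie in $\BO$, so expanding a box introduces no denominators. A box absorbs smaller boxes, and it absorbs a crossing of adjacent strands at the cost of a factor $A^{\pm1}$ \cite{KL}.

A $3$-manifold $M$ containing a colored banded graph $L$ defines a vector $[M,L]\in V_p(\partial M)$, which depends only on the skein class of $L$. For closed $M$ this is a scalar $\langle M,L\rangle_p$, and if $M$ is also connected we put $I_p(M,L)=\BD\langle M,L\rangle_p$. If $\Si$ has $r$ components, the hermitian form on $V_p(\Si)$ is normalized by
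\[
([M,L],[M',L'])_\Si=\BD^{r}\,\langle M\cup_\Si -M',\,L\cup -L'\rangle_p~.
\]

\begin{de}{\em $\BS(\Si)$ is the $\BO$-span of the vectors $[M,L]$ with $\partial M=\Si$ for which $M$ has no closed component. Its dual is
\[ \BSs(\Si)=\{x\in V_p(\Si) \mid (x,y)_\Si\in\BO \text{ for all } y\in\BS(\Si)\}~.\]}
\end{de}

Let $z$ be the core of the solid torus colored $1$, and let $v=h^{-1}(z+2)$. Apart from the standard graph bases recalled in Section~\ref{tree.sec}, we quote three facts. All three are also used in \cite{GM1}.

\begin{itemize}
\item[(F1)] \cite{BHMV} $V_p$ takes disjoint unions to tensor products. Suppose that a separating sphere in $M$ meets $L$ in two points colored $2e$, where $e=0$ is allowed. Cut along the sphere and cap off each side by a ball with an unknotted arc, obtaining $(M',L')$. Then $[M,L]\sim\BD\,[M',L']$. In particular, $I_p$ is multiplicative under connected sum.
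\item[(F2)] \cite{Mu,MR} $I_p(M,L)\in\BO$ for every closed connected $M$ and every $L$.
\item[(F3)] \cite[Section 7]{GMW} $v\in\BS(S^1\times S^1)$.
\end{itemize}

By (F3), a solid torus containing $v$ may be replaced by an $\BO$-linear combination of connected manifolds with colored graphs. Hence $[M,L]\in\BS(\partial M)$ and (F2) remain true when knots colored $v$ are added to $L$.

\begin{rem}{\em For the reader who prefers not to quote (F3), here is a proof. Evaluation at $z=\lambda_x=-\zeta^x-\zeta^{-x}$, for $1\le x\le d$, embeds $V_p(S^1\times S^1)$ in $\BO[\frac1h]^d$. It records how a cabled meridian acts on a strand colored $x-1$. Surgery on $j$ parallel $(-1)$-framed copies of the core acts by $j$ twists. So, as in \cite[Section 6]{GMW}, $\BS(S^1\times S^1)$ contains the ring $R=\BZ[\zeta][\nu]$, where $\nu=(\zeta^{x^2/2})_x$ and exponents are read modulo $p$. Any two entries of $\nu$ differ by a unit times $h$, so $h^{d-1}\BZ[\zeta]^d\subset R$ by Lagrange interpolation. Modulo $p$ we have $h^{p-1}=0$, and we may use the truncated series for $\exp$ and $\log$. With $\epsilon=\log\zeta\in(h)$ we get $\epsilon x^2\equiv 2\log\nu_x$ and
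\[
\lambda_x+2\ \equiv\ -2\sum_{j=1}^{d-1}\frac{\epsilon^j\,(2\log\nu_x)^j}{(2j)!}\pmod p
\]
(compare Tsuji's formula for Dehn twists \cite{T1}). Thus $z+2\in hR+p\BZ[\zeta]^d=hR$.}
\end{rem}

\section{Lollipop trees and small colorings}\label{tree.sec}

Let $\Si$ be connected of genus $g$. Choose a handlebody $H$ with boundary $\Si$, and a uni-trivalent banded spine $G$ of $H$ whose univalent vertices are the colored points.

\begin{de}[\cite{GM1}]{\em $G$ is a {\em lollipop tree} if it consists of $g$ loop edges attached to a tree and if, when both loops and colored points are present, one edge of the tree, the {\em trunk}, separates all the loops from all the colored points. The edge of the tree which meets a loop is the {\em stick} of that loop.}
\end{de}

A coloring of $G$ extending the colors of the points is {\em admissible} if the three colors at each vertex satisfy the triangle inequalities and have an even sum not exceeding $2p-4$. Sticks and trunk then have even colors. We write $2a_i$ for the color of the $i$-th stick, $a_i+b_i$ for that of the $i$-th loop, and $c$ for the list of the remaining colors. The trunk color is $2e$, so $e\le d-1$. We put $e=0$ if there is no trunk, and $a_1=0$ if $G$ is a circle. An edge which is the stick of two loops is counted for both.

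An admissible coloring is {\em small} if all loop colors are at most $d-1$. For fixed $(a,c)$ this means that
\[
0\le b\le m~,\qquad\text{where } m_i=d-1-a_i~.
\]
Inequalities between tuples are meant entrywise, and $|a|=\sum_i a_i$. The vector represented by the colored graph is denoted by $\bg(a,b,c)$.

If $\Si$ is disconnected, we choose a lollipop tree for each component and let $g$ be the total number of loops. The rest of this section applies to this case too, by (F1).

\begin{prop}\label{small} The vectors $\bg(a,b,c)$ given by small colorings form an orthogonal basis of $V_p(\Si)$, and $(\bg(a,b,c),\bg(a,b,c))_\Si\sim h^{g(d-1)}$.
\end{prop}

\begin{proof} By \cite[Theorems 4.11 and 4.14]{BHMV}, the admissible colorings with even colors on the loops give an orthogonal basis, with norms $\BD^g$ times products of quantum integers and their inverses. The possible colors of the $i$-th loop are $a_i\le n\le p-2-a_i$. The involution $n\mapsto p-2-n$ reverses parity and exchanges small colors with the others. It is enough to check, as in \cite[Lemma 8.2]{GMW}, that it changes the vector only by a unit.

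In $V_p(S^1\times S^1)$ the core colored $p-2$ equals the empty link \cite[Section 3]{GMW}. So we may add a parallel of the loop colored $p-2$. Fusing it with the loop leaves the single color $p-2-n$, with a coefficient in $\BO$. Doing this twice brings us back to the original vector, so the coefficient is a unit.
\end{proof}

Let $z_i$ be a curve colored $1$ running parallel to the $i$-th loop, on the side away from the stick. Pushed into $\Si$, these curves define commuting self-adjoint operators on $V_p(\Si)$. Put
\[
v_i=h^{-1}(z_i+2)~,\qquad v^j=v_1^{j_1}\cdots v_g^{j_g}~.
\]
The $v_i$ preserve $\BS(\Si)$ by (F3). As they are self-adjoint up to a unit, they also preserve $\BSs(\Si)$.

By the Wenzl recursion, $z_i$ changes only the color $n$ of the $i$-th loop. It replaces $n$ by $n+1$ with coefficient one, plus a multiple of $n-1$ if that color is admissible. The color $d$ can be traded for $d-1$ as in the proof above. This gives the following.

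\begin{lem}\label{tri} For every $j\geq 0$, the vector $v^j\bg(a,0,c)$ is a linear combination of the basis vectors $\bg(a,b,c)$ with $b\le j$. If $j\le m$, the coefficient of $\bg(a,j,c)$ is $h^{-|j|}$. In particular, the $v^b\bg(a,0,c)$ with $(a,b,c)$ small form a basis of $V_p(\Si)$. \qed
\end{lem}

\section{The bases for connected surfaces}

We can now state the main results, which are Theorems 4.1 and 4.3 of \cite{GM1}. Let $\Si$ be connected, fix a lollipop tree, and let $(a,b,c)$ run through its small colorings.

\begin{thm}\label{basis} The vectors
\[ \bb(a,b,c)=h^{-\lfloor (|a|-e)/2\rfloor}\,v^b\,\bg(a,0,c) \]
form a basis of $\BS(\Si)$ over $\BO$.
\end{thm}

\begin{thm}\label{dual} The vectors
\[ \bb^\sharp(a,b,c)=h^{-\lceil (|a|+e)/2\rceil}\,v^b\,\bg(a,0,c) \]
form a basis of $\BSs(\Si)$ over $\BO$.
\end{thm}

In particular, both lattices are free. The proofs occupy the next three sections. They depend on the fact that the two exponents are complementary:
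\begin{equation}\label{compl}
\lfloor (|a|-e)/2\rfloor+\lceil (|a|+e)/2\rceil=|a|~.
\end{equation}

\section{The necklace lemma}\label{neck.sec}

In this section $M$ is a connected $3$-manifold with $2e$ points colored $1$ on its boundary, and we compute in the relative skein module of $M$.

A {\em bead} is a box $f_2$ together with an arc joining the two inputs on one of its sides. This is the basic lollipop of \cite{GM1}, and the arc may be embedded in $M$ in any way. The two inputs on the other side are the {\em feet} of the bead. We picture a bead as threaded on a strand, which enters at one foot and leaves at the other.

A {\em diagram} consists of a banded tangle ending at the $2e$ given points, with any number of beads threaded on its strands, and of a possibly empty link colored $v$. A closed strand carrying at least one bead is a {\em necklace}.

\begin{thm}[Necklace lemma]\label{neck} A diagram with $n$ beads equals $h^{\lfloor (n-e)/2\rfloor}$ times an $\BO$-linear combination of diagrams.
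\end{thm}

Every factor of $h$ will come from the following observation.

\begin{lem}\label{one} A diagram containing a necklace equals $h$ times an $\BO$-linear combination of diagrams, each of which retains all the beads not on that necklace.
\end{lem}

\begin{proof} Let the necklace have $r\geq1$ beads, and expand their boxes as $f_2=1+[2]^{-1}U$, where $U$ is the cup-cap. The first term splices the arc of the bead into the strand, and the second closes it up into a separate knot. A term with $j$ cup-caps is thus a link of $j+1$ components with coefficient $[2]^{-j}$. Substitute $z=hv-2$ on each of these components. Every term in which a $v$ is chosen has a factor $h$. The remaining terms have total coefficient $-2(1-2/[2])^r$, which is divisible by $h$ because $[2]\equiv2\pmod h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neck}] Let $F_0$ be the $\BO$-span of all diagrams. For $k\geq1$, let $F_k$ be the $\BO$-span of the diagrams with at least $e+2k$ beads. It suffices to prove that $F_k\subset hF_{k-1}$.

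Let $D$ be a diagram with $n\geq e+2k$ beads, and write $\equiv$ for equality in $F_{k-1}/hF_{k-1}$. We must show that $D\equiv0$. In this quotient $A=-1$ and $2$ is invertible. Diagrams with $n$ beads therefore obey the following rules.
\begin{itemize}
\item[(a)] Changing a crossing or a framing of the strands has no effect. So if a ball meets a diagram only in arcs of its strands, all that matters is how these arcs pair up their endpoints.
\item[(b)] Two arcs of the strands may be brought together and reconnected in two other ways. The three diagrams add up to zero. This is the Kauffman relation.
\item[(c)] Exchanging the two feet of a bead changes the sign, since $f_2$ absorbs a crossing as $A^{\pm1}$.
\item[(d)] A diagram containing a necklace with one or two beads is zero, by Lemma~\ref{one}.
\end{itemize}

{\em Step 1. We may assume that three distinct beads are consecutive on a strand.} The beads cut the strands into arcs. Of the $2n$ feet, at most $2e$ are joined by an arc to the boundary. Hence at least $n-e\geq2$ arcs join a foot to a foot. Take two such arcs. By (d), we may assume that each joins two distinct beads, and that they do not join the same pair. If they have a bead in common, we are done.

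Otherwise they join $X$ to $Y$ and $Z$ to $W$, for four distinct beads. Apply (b) to the arc from $X$ to $Y$ and the arc at the other foot of $W$. This is possible because $M$ is connected. In the two new diagrams, $Z,W,X$ or $Z,W,Y$ are consecutive.

{\em Step 2. If three beads $X,Y,Z$ are consecutive in $D$, then $D\equiv0$.} If $n\geq4$, choose a fourth bead $W$. Take a ball with the feet of the chosen beads on its boundary, which meets $D$ only in the two arcs joining $X,Y,Z$ and in short arcs at the remaining feet. All further changes take place in this ball.

Order the two feet of each bead. By (a), we can describe a strand by the word which lists its beads, each traversed from its first foot to its second. Let $\langle w\rangle$ stand for the diagram in which a subword $w$ is removed from its strand and closed up into a necklace inside the ball. Apply (b) to the arcs just before and just after $w$. One reconnection gives $\langle w\rangle$. The other runs through $w$ backwards, which by (c) costs one sign for each letter. For subwords of length two and three we obtain
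\[
XY+YX+\langle XY\rangle\equiv0~,\qquad XYZ-ZYX+\langle XYZ\rangle\equiv0~,
\]
and likewise for any other letters. By (d), the first relation says that adjacent letters anticommute. So $ZYX\equiv-XYZ$, and the second relation becomes
\begin{equation}\label{three}
2\,XYZ\equiv-\langle XYZ\rangle~.
\end{equation}
Thus $2D\equiv-D'$, where $D'$ contains the necklace $\langle XYZ\rangle$.

If $n=3$, then $k=1$, and $D'\in hF_0$ by Lemma~\ref{one}. If $n\geq4$, we use \eqref{three} backwards to thread the necklace of $D'$ onto the strand through $W$, either just before $W$ or just after it:
\[
2\,XYZW\equiv-D'\equiv2\,WXYZ~.
\]
But moving $W$ past three letters gives $XYZW\equiv-WXYZ$. In both cases $D'\equiv0$, and hence $D\equiv0$.
\end{proof}

\section{Divisibility of the graph vectors}

A {\em branch of weight $a$} of a colored graph $L\subset M$ is a part of $L$ which misses $\partial M$ and is attached to the rest of $L$ at just one point, in the interior of an edge colored $2a$. A union of components of $L$ missing $\partial M$ counts as a branch of weight $0$.

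\begin{prop}\label{branch} Let $L$ be a colored graph in a connected $3$-manifold $M$.
\begin{itemize}
\item[(i)] If $\partial M\neq\emptyset$, and a branch of weight $e$ contains disjoint branches of total weight $n$, then $[M,L]\in h^{\lfloor (n-e)/2\rfloor}\BS(\partial M)$.
\item[(ii)] If $M$ is closed, and $L$ contains disjoint branches of total weight $n$, then $I_p(M,L)$ is divisible by $h^{\lceil n/2\rceil}$.
\end{itemize}
\end{prop}

\begin{proof} (i) Consider one of the inner branches, of weight $a$. Put a box $f_{2a}$ at its attaching point, and expand all the other boxes in this branch. In each term, the $2a$ strands running from $f_{2a}$ into the branch are joined in pairs. Since $f_{2a}$ absorbs braids up to units, we may assume that the two strands of each pair are adjacent. Since it absorbs smaller boxes, we may put an $f_2$ on each pair. This creates $a$ beads.

Do this for every inner branch, and then expand all boxes of the outer branch except those of the beads. The outer branch becomes an $\BO$-linear combination of diagrams with $n$ beads and $2e$ endpoints. They lie in the complement of a thin neighborhood of the rest of $L$, which is connected. Apply Theorem~\ref{neck} there, and put the rest of $L$ back. By (F3), all the resulting terms represent elements of $\BS(\partial M)$.

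(ii) Take all of $L$ as the outer branch, so that $e=0$. The same argument, together with (F2), shows that $h^{\lfloor n/2\rfloor}$ divides $I_p(M,L)$. Now apply this to the connected sum of two copies of $(M,L)$, where the total weight is $2n$. By (F1), $h^n$ divides $I_p(M,L)^2$. As $(h)$ is a product of distinct primes, $h^{\lceil n/2\rceil}$ divides $I_p(M,L)$.
\end{proof}

For $M=S^3$, part (ii) is the lollipop lemma of \cite{GM1} for colored graphs.

\begin{prop}\label{div} If $\Si$ is connected, every small coloring satisfies
\[
\bg(a,b,c)\ \in\ h^{\lfloor (|a|-e)/2\rfloor}\,\BS(\Si)\ \cap\ h^{\lceil (|a|+e)/2\rceil}\,\BSs(\Si)~.
\]
\end{prop}

\begin{proof} The loops, each with a short piece of its stick, are disjoint branches of total weight $|a|$. They lie in the branch of weight $e$ cut off by the trunk. (If there are no colored points, this branch is all of $G$. If $g=0$, it is empty.) So the first inclusion follows from Proposition~\ref{branch}(i).

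Next let $[M,L]$ be a generator of $\BS(\Si)$. Its pairing with $\bg(a,b,c)$ is the invariant $I_p$ of the closed connected manifold $H\cup-M$ with the graph $G\cup -L$. In this graph, everything on the other side of the trunk forms one more branch, of weight $e$. The total weight is now $|a|+e$, and Proposition~\ref{branch}(ii) gives the second inclusion.
\end{proof}

\section{Reading off the top coefficient}\label{top.sec}

In view of \eqref{compl} and Proposition~\ref{div}, the next statement completes the proof of Theorems~\ref{basis} and~\ref{dual}. In it, $\Si$ need not be connected.

\begin{prop}\label{top} Suppose that integers $k=k(a,c)$ are given such that
\begin{equation}\label{hyp}
\bg(a,b,c)\ \in\ h^{k}\,\BS(\Si)\ \cap\ h^{|a|-k}\,\BSs(\Si)
\end{equation}
for all small colorings. Then the vectors $h^{-k}v^b\bg(a,0,c)$ form a basis of $\BS(\Si)$, and the vectors $h^{k-|a|}v^b\bg(a,0,c)$ form a basis of $\BSs(\Si)$.
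\end{prop}

\begin{proof} The vectors $h^{-k}v^b\bg(a,0,c)$ lie in $\BS(\Si)$, which is stable under the $v_i$. They form a basis of $V_p(\Si)$ by Lemma~\ref{tri}. Suppose that some $x\in\BS(\Si)$ has a coordinate outside $\BO$ in this basis. After subtracting the terms with coordinates in $\BO$, we may assume that no nonzero coordinate of $x$ lies in $\BO$. Choose a nonzero coordinate $\xi$, with index $(a,b,c)$, for which $|b|$ is maximal. Put
\[ y=v^{m-b}x\in\BS(\Si)~. \]

We compute the coefficient of $\bg(a,m,c)$ in $y$. By Lemma~\ref{tri}, the term of $x$ with index $(a',b',c')$ contributes only if $(a',c')=(a,c)$ and $m-b+b'\geq m$. By maximality this forces $b'=b$. So the coefficient is $\xi h^{-k-|m|}$. Since $|m|=g(d-1)-|a|$, Proposition~\ref{small} gives
\[
(y,\bg(a,m,c))_\Si\ \sim\ \xi\,h^{-k-|m|+g(d-1)}\ =\ \xi\,h^{|a|-k}~.
\]
By \eqref{hyp}, the left hand side lies in $h^{|a|-k}\BO$. Hence $\xi\in\BO$, a contradiction.

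Besides \eqref{hyp}, we used only that the two $\BO$-modules are stable under the $v_i$ and pair into $\BO$. Exchanging them, and exchanging $k$ with $|a|-k$, proves the second assertion.
\end{proof}

\section{Disconnected surfaces}\label{disc.sec}

Let $\Si$ have components $\Si_1,\ldots,\Si_r$, with handlebodies $H_j$ and lollipop trees $G_j$. For a small coloring of $G_j$, let $\bg_j$ be its graph vector and $\bb_j$ the corresponding vector of Theorem~\ref{basis}. Let $n_j$ be the sum of the $a_i$ over the loops of $G_j$, and let $2e_j$ be the trunk color. Put $\varepsilon_j=1$ if $e_j=d-1$ and $n_j-e_j$ is odd, and $\varepsilon_j=0$ otherwise. The following is Theorem 12.1 of \cite{GM1}.

\begin{thm}\label{disc} The vectors $h^{-\lfloor\frac12\sum_j\varepsilon_j\rfloor}\,\bb_1\otimes\cdots\otimes\bb_r$ form a basis of $\BS(\Si)$.
\end{thm}

\begin{proof} By Proposition~\ref{top}, it is enough to verify \eqref{hyp} for $\bg=\bg_1\otimes\cdots\otimes\bg_r$ and
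\[
k=\sum_j\Big\lfloor\frac{n_j-e_j}2\Big\rfloor+\Big\lfloor\frac12\sum_j\varepsilon_j\Big\rfloor~,\qquad
|a|-k=\sum_j\Big\lceil\frac{n_j+e_j}2\Big\rceil-\Big\lfloor\frac12\sum_j\varepsilon_j\Big\rfloor~.
\]

For the first inclusion, group the indices with $\varepsilon_j=1$ into pairs, leaving at most one over. Proposition~\ref{div} takes care of all unpaired indices, and we must gain one extra factor of $h$ from each pair. Suppose that $\varepsilon_1=\varepsilon_2=1$, so that both trunks are colored $2(d-1)$. Cut the two trunks and reconnect them across the separating sphere of $H_1\#H_2$, joining the two sides which carry loops to each other, and likewise the two other sides. By (F1), the new graph represents $h^{d-1}\bg_1\otimes\bg_2$ up to a unit. Its loops all lie in a branch of weight $0$. By Proposition~\ref{branch}(i), $\bg_1\otimes\bg_2$ is therefore divisible in $\BS(\Si_1\sqcup\Si_2)$ by $h$ to the power
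\[
\frac{n_1+n_2}2-(d-1)=\Big\lfloor\frac{n_1-e_1}2\Big\rfloor+\Big\lfloor\frac{n_2-e_2}2\Big\rfloor+1~.
\]

For the second inclusion, we pair $\bg$ with a generator $[M,L]$ of $\BS(\Si)$. The pairing is a product over the components of $M$, and $\lfloor s\rfloor+\lfloor s'\rfloor\le\lfloor s+s'\rfloor$. So we may assume that $M$ is connected. The case $r=1$ is Proposition~\ref{div}. If $r\geq2$, the pairing is $\BD^{r-1}$ times the invariant $I_p$ of a closed connected manifold whose graph has disjoint branches of total weight $|a|$. By Proposition~\ref{branch}(ii) it is divisible by $h^t$, where
\[
t=(r-1)(d-1)+\Big\lceil\frac{|a|}2\Big\rceil\ \geq\ \sum_j\frac{n_j+d-1}2\ \geq\ \sum_j\Big\lceil\frac{n_j+e_j}2\Big\rceil-\frac12\sum_j\varepsilon_j~.
\]
The first inequality holds because $r-1\geq r/2$, and the second by the definition of $\varepsilon_j$. Since $t$ is an integer, $t\geq|a|-k$.
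\end{proof}

\begin{rem}{\em Proposition~\ref{top} also yields a basis of the dual lattice of a disconnected surface, namely the vectors $h^{\lfloor\frac12\sum_j\varepsilon_j\rfloor}\,\bb_1^\sharp\otimes\cdots\otimes\bb_r^\sharp$.}
\end{rem}

\begin{thebibliography}{BHMV}

\bibitem[BHMV]{BHMV} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel. Topological quantum field theories derived from the Kauffman bracket. {\em Topology} {\bf 34} (1995), 883--927.

\bibitem[G]{G} P. M. Gilmer. Integrality for TQFTs. {\em Duke Math. J.} {\bf 125} (2004), 389--413.

\bibitem[GM1]{GM1} P. M. Gilmer, G. Masbaum. Integral lattices in TQFT. {\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 40} (2007), 815--844. arXiv:math/0411029.

\bibitem[GM2]{GM2} P. M. Gilmer, G. Masbaum. Integral topological quantum field theory for a one-holed torus. {\em Pacific J. Math.} {\bf 252} (2011), 93--112. arXiv:0908.2796.

\bibitem[GMW]{GMW} P. M. Gilmer, G. Masbaum, P. van Wamelen. Integral bases for TQFT modules and unimodular representations of mapping class groups. {\em Comment. Math. Helv.} {\bf 79} (2004), 260--284.

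\bibitem[GY]{GY} J. H. Grace, A. Young. {\em The Algebra of Invariants.} Cambridge University Press, 1903.

\bibitem[KL]{KL} L. H. Kauffman, S. Lins. {\em Temperley--Lieb Recoupling Theory and Invariants of $3$-Manifolds.} Annals of Mathematics Studies 134, Princeton University Press, 1994.

\bibitem[MR]{MR} G. Masbaum, J. Roberts. A simple proof of integrality of quantum invariants at prime roots of unity. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 121} (1997), 443--454.

\bibitem[Mu]{Mu} H. Murakami. Quantum $SO(3)$-invariants dominate the $SU(2)$-invariant of Casson and Walker. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 117} (1995), 237--249.

\bibitem[Se]{Se} J.-P. Serre. {\em Local Fields.} Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[T1]{T1} S. Tsuji. Dehn twists on Kauffman bracket skein algebras. arXiv:1510.05139.

\bibitem[T2]{T2} S. Tsuji. The quotient of a Kauffman bracket skein algebra by the square of an augmentation ideal. arXiv:1606.01096.

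\end{thebibliography}

\end{document}
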